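\documentclass[12pt,reqno]{amsart}
\usepackage{amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{question}[thm]{Open Problem}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Hu}{\overline{H}}
\newcommand{\Hl}{\underline{H}}
\newcommand{\bo}{\partial\Omega}
\newcommand{\ep}{\varepsilon}
\newcommand{\rem}{\medskip\noindent\textbf{Remark:\ }}
\DeclareMathOperator*{\essliminf}{ess\,lim\,inf}

\begin{document}

\title[Countable boundary perturbations of $p$-harmonic functions]
{Radial comparison and the invariance of $p$-harmonic functions under
countable boundary perturbations}
\author{Claude}
\date{Autonomous unpublished manuscript}


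\begin{abstract}
We give a short proof of a theorem of S.~Kim: a countable subset $E$ of the
boundary of a bounded domain in $\R^n$ can be ignored in the Dirichlet problem
for the $p$-Laplacian with continuous data exactly when $E$ has $p$-harmonic
measure zero. For $p>n$ this happens exactly when $E$ contains no isolated
boundary point. Kim's proof builds a strategy for tug-of-war with noise across a
sequence of punctured annuli. We replace that construction by a comparison with
$|x-a|^{(p-n)/(p-1)}$. All eight of Kim's equivalent conditions are recovered,
and no earlier perturbation theorem is used.
\end{abstract}

\maketitle

\section{Introduction}

Let $1<p<\infty$ and let $\Omega\subset\R^n$ be a bounded domain. A continuous
function $u\in W^{1,p}_{\mathrm{loc}}(\Omega)$ is \emph{$p$-harmonic} if it
satisfies
\[
\Delta_pu:=\operatorname{div}(|\nabla u|^{p-2}\nabla u)=0
\]
weakly in $\Omega$. Perron's method assigns to each $f\in C(\bo)$ a solution
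$H_f$ of the Dirichlet problem for this equation. The \emph{boundary
perturbation problem} asks on which sets $E\subset\bo$ the data $f$ can be
changed without changing $H_f$. Such a set must have $p$-harmonic measure zero.
(Definitions are collected in Section 2.) For $p=2$ the converse follows from
linearity. For $p\ne2$, even a finite union of sets of $p$-harmonic measure zero
can have positive $p$-harmonic measure, by an example of
Llorente-Manfredi-Wu \cite{LMW}.

Bj\"orn-Bj\"orn-Shanmugalingam \cite{BBS} proved that sets of $p$-capacity zero
can be ignored. This settles the problem for countable sets when $p\le n$, but
says nothing when $p>n$, since points then have positive capacity. In that range
Bj\"orn \cite{Bjorn} treated points lying on a segment outside $\Omega$, and
showed that a countable set can be ignored if each of its points can. An
isolated boundary point cannot be ignored when $p>n$, and Bj\"orn asked whether
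this is the only obstruction. Kim \cite{Kim} showed that it is, and obtained a
complete description of the countable case \cite[Theorem 5.3]{Kim}. That
description is Theorem \ref{thm:main} below.

Kim's proof, the only one we know of, uses the tug-of-war with noise of
Peres-Sheffield \cite{PS}. It selects a lacunary sequence outside $\Omega$,
compares the $p$-harmonic measures of an associated sequence of punctured
annuli, concatenates game strategies across these annuli, and translates the
resulting strategy back into a statement about Perron solutions. It then invokes
\cite{Bjorn} for countable sets and \cite{BBS} for $p\le n$.

In this paper the whole construction is replaced by Lemma \ref{lem:key}. If a
bounded solution exceeds its boundary values by $L\ge0$ at a non-isolated
boundary point, then comparison with an explicit radial function gives
$L\le(1-\kappa)L$ for a constant $\kappa>0$, so $L=0$. For $p>n$, the analytic
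part of the theorem thus needs only the comparison principle, Harnack's
convergence theorem and the classical Dirichlet problem. The game is used only
for the one condition that mentions it, which follows from a single application
of the convergence theorem in \cite{PS}. We also prove the passage to countable
sets and the case $p\le n$ rather than quote them.

The ingredients have precedents. The observation that each nearby boundary point
yields a fixed gain on the sphere through it is Kim's. Comparison with a radial
solution was used by Bhattacharya \cite{Bh} to prove Harnack's inequality for
$\infty$-superharmonic functions, and chains of such comparisons appear in game
form in \cite[Section 4]{PSSW} and \cite[Section 4.3]{PS}. Harnack's inequality
on spheres is a classical way to find the limit of a solution at an isolated
singularity; see for instance \cite[Lemmas 3.1 and 3.2]{Bjorn2}. What we use is
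that for $p>n$ this argument also works for the positive part of a solution
extended by zero, which is only a subsolution. The passage from points to
countable sets is Bj\"orn's result, and we claim no novelty for the summation
argument that gives it. For $p\le n$ we follow the obstacle method of
\cite{BBS} and \cite{BBM}, with an obstacle that makes the Kellogg property
unnecessary.

The paper is arranged as follows. Section 2 lists the textbook facts that we
use, and Section 3 describes the game. Section 4 treats a single non-isolated
boundary point. Section 5 contains the main theorem, and Section 6 comments on
uncountable sets.

\section{Definitions and preliminary results}

Throughout, $1<p<\infty$ and $\Omega\subset\R^n$ is a bounded domain. We take
$n\ge2$; the trivial case $n=1$ is dealt with after Theorem \ref{thm:main}. We
write $B(a,r)$ for an open ball and $t^+=\max\{t,0\}$. The results stated in
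this section, and the definitions of $p$-superharmonic and $p$-subharmonic
functions, can be found in Chapters 3, 5, 6, 7 and 9 of \cite{HKM}.

\begin{thm}[Comparison principle]
Let $u$ be $p$-superharmonic and $v$ be $p$-subharmonic in a bounded open set
$D$. Suppose that $\limsup_{x\to y}v(x)\le\liminf_{x\to y}u(x)$ for each
$y\in\partial D$, the two sides being neither both $+\infty$ nor both $-\infty$.
Then $v\le u$ in $D$.
\end{thm}

\begin{thm}[Harnack's convergence theorem]
If a monotone sequence of $p$-harmonic functions in $\Omega$ is bounded at one
point, then its limit is $p$-harmonic in $\Omega$.
\end{thm}

\begin{defi}
For $g:\bo\to[-\infty,\infty]$, let $\U_g$ be the set of $p$-superharmonic
functions $u$ in $\Omega$ that are bounded below and satisfy
$\liminf_{x\to y}u(x)\ge g(y)$ for all $y\in\bo$. The \emph{upper} and
\emph{lower Perron solutions} are
\[
\Hu_g=\inf_{u\in\U_g}u,\qquad \Hl_g=-\Hu_{-g}.
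\]
If they are equal, $g$ is \emph{resolutive} and $H_g$ denotes their common
value. The \emph{$p$-harmonic measure} of $E\subset\bo$ is the function
$\omega_p(E,\Omega)=\Hu_{\chi_E}$.
\end{defi}

Perron solutions are monotone in $g$, commute with the addition of constants,
and satisfy $\Hl_g\le\Hu_g$. Each is $p$-harmonic or identically $\pm\infty$.
Continuous functions are resolutive.

When $p>n$ we put $\beta=(p-n)/(p-1)>0$. Then $|x-a|^\beta$ is $p$-harmonic in
$\R^n\setminus\{a\}$, and
\begin{equation}\label{eq:regular}
\lim_{x\to y}H_f(x)=f(y)\qquad\text{for all } f\in C(\bo),\ y\in\bo .
\end{equation}
Indeed, for each $\eta>0$, $H_f$ lies between the two functions
$f(y)\pm(\eta+C|x-y|^\beta)$ once $C$ is large.

The next proposition is needed only for $p\le n$. The function $v$ in it is the
solution of the obstacle problem; see \cite[Theorems 3.21, 3.63 and 7.16]{HKM}.

\begin{prop}\label{prop:sobolev}
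Let $\theta\in W^{1,p}(\Omega)$. The class $\theta+W^{1,p}_0(\Omega)$ contains
\begin{itemize}
\item[i)] a unique minimizer $h$ of $\|\nabla h\|_{L^p(\Omega)}$, which is
$p$-harmonic;
\item[ii)] a $p$-superharmonic function $v$ such that $v\ge\theta$ a.e.,
$\|\nabla v\|_{L^p(\Omega)}\le\|\nabla\theta\|_{L^p(\Omega)}$, and
$v(x)=\essliminf_{y\to x}v(y)$ for all $x\in\Omega$.
\end{itemize}
\end{prop}

The following terminology is that of \cite{Bjorn} and \cite{Kim}.

\begin{defi}
Let $E\subset\bo$.
\begin{itemize}
\item[i)] $E$ is a \emph{perturbation set} of $\Omega$ if, for each
$f\in C(\bo)$, every bounded $g$ that equals $f$ on $\bo\setminus E$ is
resolutive with $H_g=H_f$. A point $x_0$ is a \emph{perturbation point} if
$\{x_0\}$ is a perturbation set.
\item[ii)] A bounded domain $\tilde\Omega$ \emph{agrees with $\Omega$ near $E$}
if $\tilde\Omega\cap U=\Omega\cap U$ for some open $U\supset E$. In that case
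$\partial\tilde\Omega\cap U=\bo\cap U$, so $E\subset\partial\tilde\Omega$.
\item[iii)] $E$ has \emph{$\Omega$-absolute $p$-harmonic measure zero} if
$\omega_p(E,\tilde\Omega)=0$ for every such $\tilde\Omega$.
\end{itemize}
\end{defi}

\section{Tug-of-war with noise and game-perturbation points}

This section is used only for condition vii) of Theorem \ref{thm:main}.

Fix a step size $\ep>0$ and a payoff $F\in C(\bo)$, and put
$\alpha=1+\sqrt{(n-1)/(p-1)}$. A token starts at $x\in\Omega$, and in each round
a fair coin decides whether player I or player II moves it. While the token is
farther than $\alpha\ep$ from $\bo$, the mover displaces it by a vector $\xi$
with $|\xi|\le\ep$. It is then displaced further by a uniformly random vector of
length $(\alpha-1)|\xi|$ orthogonal to $\xi$. When the token is within
$\alpha\ep$ of $\bo$, the mover ends the game by placing it at a boundary point
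within that distance.

Let $\tau$ be the duration of the game and $X_\tau$ the final position. The
value of the game for player I is
\[
u_1^\ep(x)=\sup_{S_I}\inf_{S_{II}}
\mathbb E_x\bigl[F(X_\tau)\chi_{\{\tau<\infty\}}\bigr],
\]
where $S_I$ and $S_{II}$ range over the Borel strategies of the two players.

\begin{thm}[{Peres-Sheffield \cite[Proposition 1.1(i), Theorem 1.2(i)]{PS}}]
\label{thm:PS}
If $p>n$ and $F\in C(\bo)$, then $u_1^\ep\to H_F$ uniformly in $\Omega$ as
$\ep\to0$.
\end{thm}

\begin{defi}\label{def:game}
A point $x_0\in\bo$ is a \emph{game-perturbation point} if for all
$\delta,\eta>0$ there is $\delta_0>0$ with the following property. For each
$x\in\Omega\cap B(x_0,\delta_0)$ there are $\delta_x\in(0,\delta)$ and $\ep_0>0$
such that, for every $\ep<\ep_0$, player I can force the game started at $x$ to
end in
\begin{equation}\label{eq:target}
A=\{y\in\bo:\delta_x\le|y-x_0|<\delta\}
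\end{equation}
with probability at least $1-\eta$.
\end{defi}

\rem Here $\ep_0$ is chosen after $x$, as it is in the proofs in \cite{Kim}. The
wording of \cite[Definition 3.7]{Kim} places $\ep_0$ before $x$, but on that
literal reading no point would qualify. If the game starts within $\alpha\ep$ of
$x_0$, then with probability $1/2$ player II moves first and can end it at
$x_0$.

\section{Non-isolated boundary points}

The following lemma is the heart of the proof.

\begin{lem}\label{lem:key}
Let $p>n$, let $x_0$ be a non-isolated point of $\bo$, let $c\in\R$, and let $u$
be a bounded $p$-harmonic function in $\Omega$. If $\limsup_{x\to y}u(x)\le c$
for all $y\in\bo\setminus\{x_0\}$ near $x_0$, then
$\limsup_{x\to x_0}u(x)\le c$.
\end{lem}

\begin{proof}
Assume that $x_0=0$ and $c=0$. Put $v=u^+$ in $\Omega$ and $v=0$ elsewhere. We
must show that $L=\limsup_{x\to0}v(x)$ is zero. Fix $M>L$, and take $\rho>0$ so
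small that $v$ is continuous and less than $M$ in $B^*=\{0<|x|<2\rho\}$. On any
open $D\subset B^*$, the comparison principle holds between $v$ and nonnegative
$p$-harmonic functions: apply it on the open set $D\cap\{v>0\}$, where $v=u$.

Let $0<|a|=r<\rho$. Comparison on $B(a,r)\setminus\{a\}\subset B^*$ gives
\[
v(x)\le v(a)+\bigl(M-v(a)\bigr)\bigl(|x-a|/r\bigr)^\beta ,
\]
since the right side equals $v(a)$ at $a$ and $M$ on $\partial B(a,r)$. Hence
\begin{equation}\label{eq:step}
M-v(b)\ge(1-2^{-\beta})\bigl(M-v(a)\bigr)\qquad\text{if } |b-a|\le r/2 .
\end{equation}
Since $\pi<7/2$, any two points of the sphere $\{|x|=r\}$ are joined by seven
steps on the sphere, each of length at most $r/2$. If the sphere meets $\bo$, we
can start from a point where $v=0$, and \eqref{eq:step} yields
\[
v\le(1-\kappa)M\quad\text{on }\{|x|=r\},\qquad
\text{where }\kappa=(1-2^{-\beta})^7 .
\]
As $0$ is not isolated in $\bo$, this holds for a sequence of radii decreasing
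to $0$. By comparison with a constant, the bound also holds between consecutive
spheres. Thus $L\le(1-\kappa)M$. Letting $M\downarrow L$ gives
$L\le(1-\kappa)L$, so $L=0$.
\end{proof}

It follows that a narrow spike in the boundary data has little effect. We write
\[
\varphi_{a,j}(y)=(1-j|y-a|)^+,\qquad j=1,2,\dots .
\]

\begin{thm}\label{thm:spike}
Let $p>n$ and let $x_0$ be a non-isolated point of $\bo$. For all $f\in C(\bo)$
and $t\in\R$,
\[
\lim_{j\to\infty}H_{f+t\varphi_{x_0,j}}=H_f\quad\text{pointwise in }\Omega .
\]
\end{thm}

\begin{proof}
After a change of signs we may assume that $t\ge0$. The sequence then decreases
to a bounded function $u\ge H_f$, which is $p$-harmonic by Harnack's convergence
theorem. By \eqref{eq:regular}, $\limsup_{x\to y}u(x)\le f(y)$ at every boundary
point $y\ne x_0$. Lemma \ref{lem:key}, applied with each $c>f(x_0)$, gives the
same inequality at $y=x_0$. So $u\le H_f$ by comparison.
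\end{proof}

\begin{cor}\label{cor:game}
Let $p>n$. A point $x_0\in\bo$ is a game-perturbation point if and only if it is
not isolated in $\bo$.
\end{cor}

\begin{proof}
If $x_0$ is isolated, the set \eqref{eq:target} is empty for small $\delta$.
Suppose that it is not isolated. As in the first half of the proof of
\cite[Theorem 3.9]{Kim}, we play with a payoff that is cut off near $x_0$.

Given $\delta,\eta>0$, let $f(y)=(1-|y-x_0|/\delta)^+$. By \eqref{eq:regular},
$H_f>1-\eta$ in $\Omega\cap B(x_0,\delta_0)$ for some $\delta_0>0$. For $x$ in
this set, Theorem \ref{thm:spike} provides $j>1/\delta$ such that
$F=f-2\varphi_{x_0,j}$ satisfies $H_F(x)>1-\eta$. With $\delta_x=1/(2j)$ and $A$
as in \eqref{eq:target}, we have $F\le\chi_A$ on $\bo$. By Theorem \ref{thm:PS},
for all small $\ep$ player I has a strategy such that, whatever player II does,
\[
\mathbb P_x(\tau<\infty,\ X_\tau\in A)
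\ge\mathbb E_x\bigl[F(X_\tau)\chi_{\{\tau<\infty\}}\bigr]>1-\eta .\qedhere
\]
\end{proof}

\section{Main results for countable perturbation sets}

Each of Kim's conditions on a countable set $E\subset\bo$ will turn out to be
equivalent to the following one:
\begin{equation}\label{eq:star}
p\le n,\quad\text{or no point of $E$ is isolated in }\bo. \tag{$*$}
\end{equation}

\begin{thm}\label{thm:invariance}
Let $E\subset\bo$ be a countable set satisfying \eqref{eq:star}. If
$f\in C(\bo)$ and $g:\bo\to[-\infty,\infty]$ equals $f$ on $\bo\setminus E$,
then $g$ is resolutive and $H_g=H_f$.
\end{thm}

\begin{proof}
It is enough to show that $\Hu_g\le H_f$, because the same inequality for $-g$
and $-f$ reads $\Hl_g\ge H_f$. We may assume that $E$ is nonempty. Let
$a_1,a_2,\dots$ be a sequence in $E$ in which each point of $E$ occurs
infinitely often.

\smallskip
\emph{The case $p>n$.} Fix $z\in\Omega$ and $\eta>0$. Starting from $f_0=f$, use
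Theorem \ref{thm:spike} to choose $f_k=f_{k-1}+\varphi_{a_k,j_k}$ with
\[
H_{f_k}(z)\le H_{f_{k-1}}(z)+2^{-k}\eta .
\]
The functions $H_{f_k}$ increase to a $p$-harmonic function $u\ge\min f$ with
$u(z)\le H_f(z)+\eta$. Since $\sup_kf_k$ is at least $f$ everywhere and is
$+\infty$ on $E$, \eqref{eq:regular} gives
\[
\liminf_{x\to y}u(x)\ge\sup_kf_k(y)\ge g(y)\qquad\text{for all }y\in\bo .
\]
Thus $u\in\U_g$ and $\Hu_g(z)\le H_f(z)+\eta$. Now let $\eta\to0$.

\smallskip
\emph{The case $p\le n$.} Adding to both $f$ and $g$ a function bounded by
$\eta$ changes their Perron solutions by at most $\eta$. So we may assume that
$f\in C^\infty(\R^n)$. Let $h$ be the minimizer in $f+W^{1,p}_0(\Omega)$ from
Proposition \ref{prop:sobolev}\,i), and choose $h_j\in f+C_0^\infty(\Omega)$
tending to $h$ in $W^{1,p}(\Omega)$.

Since $p\le n$, there are continuous $\psi_k\ge0$ with $\psi_k(a_k)=1$ and
$\|\psi_k\|_{W^{1,p}(\R^n)}\le2^{-k}$. For example, take
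$\min\{1,\lambda_k\log^+\log^+(1/|x-a_k|)\}$ with $\lambda_k>0$ small. The sum
$\psi=\sum_k\psi_k\in W^{1,p}(\R^n)$ is lower semicontinuous and equals
$+\infty$ on $E$. Hence $\theta_j=h_j+\psi/j$ is lower semicontinuous and
bounded below on $\overline\Omega$, and $\theta_j\ge g$ on $\bo$.

Let $v_j$ be given by Proposition \ref{prop:sobolev}\,ii) for $\theta_j$. Taking
essential lower limits shows that $v_j\ge\theta_j$ at every point of $\Omega$,
so $v_j\in\U_g$. Moreover $v_j-\psi/j\in f+W^{1,p}_0(\Omega)$, and
\[
\|\nabla(v_j-\psi/j)\|_{L^p(\Omega)}
\le\|\nabla h_j\|_{L^p(\Omega)}+\frac2j\|\nabla\psi\|_{L^p(\Omega)}
\longrightarrow\|\nabla h\|_{L^p(\Omega)} .
\]
So $v_j-\psi/j$ is a minimizing sequence. Uniform convexity of $L^p$ and
Poincar\'e's inequality give $v_j\to h$ in $L^p(\Omega)$. Therefore $\Hu_g\le h$
almost everywhere, and hence everywhere by continuity. The same argument applied
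to the pair $(-f,-f)$ in place of $(f,g)$ gives $-H_f\le-h$. Thus
$\Hu_g\le H_f$.
\end{proof}

We can now prove Kim's theorem.

\begin{thm}[{Kim \cite[Theorem 5.3]{Kim}}]\label{thm:main}
Let $1<p<\infty$. For a countable subset $E$ of the boundary of a bounded domain
$\Omega\subset\R^n$, the following are equivalent.
\begin{itemize}
\item[i)] All points of $E$ are perturbation points of $\Omega$.
\item[ii)] $E$ is a perturbation set of $\Omega$.
\item[iii)] $E$ is a perturbation set of every bounded domain that agrees with
$\Omega$ near $E$.
\item[iv)] $\omega_p(\{x\},\Omega)=0$ for each $x\in E$.
\item[v)] $\omega_p(E,\Omega)=0$.
\item[vi)] $E$ has $\Omega$-absolute $p$-harmonic measure zero.
\end{itemize}
If $p>n$, two more conditions can be added to the list.
\begin{itemize}
\item[vii)] All points of $E$ are game-perturbation points of $\Omega$.
\item[viii)] No point of $E$ is isolated in $\bo$.
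\end{itemize}
If $p\le n$, conditions {\rm i)--vi)} always hold.
\end{thm}

\begin{proof}
Condition \eqref{eq:star} is unchanged when $\Omega$ is replaced by a domain
that agrees with it near $E$. So \eqref{eq:star} implies iii) by Theorem
\ref{thm:invariance}. The implications
\[
\text{iii)}\Rightarrow\text{ii)}\Rightarrow\text{i)}\Rightarrow\text{iv)}
\qquad\text{and}\qquad
\text{iii)}\Rightarrow\text{vi)}\Rightarrow\text{v)}\Rightarrow\text{iv)}
\]
follow from the definitions. For i)$\Rightarrow$iv) and iii)$\Rightarrow$vi),
take $f=0$ and let $g$ be a characteristic function.

If \eqref{eq:star} fails, then $p>n$ and some $x_0\in E$ is isolated in $\bo$.
The function $\chi_{\{x_0\}}$ is then continuous on $\bo$, so
$\omega_p(\{x_0\},\Omega)$ tends to $1$ at $x_0$ by \eqref{eq:regular}, and iv)
fails. Hence each of i)--vi) is equivalent to \eqref{eq:star}.

Finally, for $p>n$ condition \eqref{eq:star} is viii), which is equivalent to
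vii) by Corollary \ref{cor:game}.
\end{proof}

\rem If $n=1$, then $\Omega$ is an interval and $p$-harmonic functions are
affine. Both endpoints are isolated in $\bo$ and have positive $p$-harmonic
measure, so each of i)--viii) says that $E$ is empty.

\section{Open problems}

The proof of Theorem \ref{thm:invariance} handles the points of $E$ one at a
time, and it gives no criterion for uncountable sets. In particular, it does not
address the following question from \cite[Section 6]{Kim}.

\begin{question}
Do conditions ii), v) and vi) of Theorem \ref{thm:main} remain equivalent when
$E$ is uncountable?
\end{question}

\begin{thebibliography}{PSSW09}

\bibitem[Bha01]{Bh}
T.~Bhattacharya, \emph{An elementary proof of the Harnack inequality for
non-negative infinity-superharmonic functions}, Electron. J. Differential
Equations (2001), no.~44, 1--8.

\bibitem[Bj\"o10]{Bjorn}
A.~Bj\"orn, \emph{$p$-harmonic functions with boundary data having jump
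discontinuities and Baernstein's problem}, J. Differential Equations
\textbf{249} (2010), 1--36.

\bibitem[Bj\"o21]{Bjorn2}
A.~Bj\"orn, \emph{Removable singularities for bounded
$\mathcal A$-(super)harmonic and quasi(super)harmonic functions on weighted
$\R^n$}, arXiv:2102.08681.

\bibitem[BBM20]{BBM}
A.~Bj\"orn, J.~Bj\"orn and A.~Mwasa, \emph{Resolutivity and invariance for the
Perron method for degenerate equations of divergence type}, arXiv:2008.00883.

\bibitem[BBS03]{BBS}
A.~Bj\"orn, J.~Bj\"orn and N.~Shanmugalingam, \emph{The Perron method for
$p$-harmonic functions in metric spaces}, J. Differential Equations
\textbf{195} (2003), 398--429.

\bibitem[HKM93]{HKM}
J.~Heinonen, T.~Kilpel\"ainen and O.~Martio, \emph{Nonlinear Potential Theory of
Degenerate Elliptic Equations}, Oxford University Press, 1993.

\bibitem[Kim10]{Kim}
S.~Kim, \emph{Tug-of-war with noise and an invariance of $p$-harmonic functions
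under boundary perturbations}, arXiv:1003.4496.

\bibitem[LMW05]{LMW}
J.~G.~Llorente, J.~J.~Manfredi and J.-M.~Wu, \emph{$p$-harmonic measure is not
additive on null sets}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{4}
(2005), 357--373.

\bibitem[PSSW09]{PSSW}
Y.~Peres, O.~Schramm, S.~Sheffield and D.~B.~Wilson, \emph{Tug-of-war and the
infinity Laplacian}, J. Amer. Math. Soc. \textbf{22} (2009), 167--210.

\bibitem[PS08]{PS}
Y.~Peres and S.~Sheffield, \emph{Tug-of-war with noise: a game-theoretic view of
the $p$-Laplacian}, Duke Math. J. \textbf{145} (2008), 91--120.

\end{thebibliography}

\end{document}
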